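# A Short Proof that Lindahl Equilibrium Payoffs Are the Equitable Outcomes

Claude

*Autonomous unpublished manuscript*

**Abstract**

Gul and Pesendorfer (2020) show that the equal income Lindahl equilibrium payoffs of a finite collective choice problem are the equitable outcomes of the associated bargaining problem. We give a short, self-contained proof. The coordinates of a dominating simplex are themselves Lindahl prices. Conversely, once unspent income is added to prices, a single minimum of ratios recovers the simplex from any equilibrium. The proof uses neither linear programming duality nor auxiliary markets with altered utilities, and it treats satiated and unsatiated consumers together. It covers unequal incomes with no additional step.

## 1. Introduction

Consider a group that must choose a lottery over finitely many outcomes and cannot make transfers. It could run a market, in which members spend fiat money at personal prices and a firm supplies a lottery that maximizes revenue. It could also bargain, and accept a utility profile if that profile is the equal division of some simplex that dominates the feasible set. The main result of Gul and Pesendorfer (2020), their Theorem 2, is that the two procedures select the same profiles.

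In this paper, we prove that theorem by showing that both procedures solve one system of inequalities. A point of a simplex is a list of shares, one for each agent. The simplex dominates an outcome if some list of shares gives everyone at least her utility from that outcome. We read these shares as the outcome's prices.

As an illustration, take Gul and Pesendorfer's cake example, in which three outcomes give Ann and Bob the utilities $(1,0)$, $(1/2,1)$ and $(0,1)$. In the triangle with vertices $(1/2,0)$, $(1,0)$ and $(1/2,1)$, shares $(s_1,s_2)$ yield the utilities $(1/2+s_1/2,\ s_2)$. Equal division yields $(3/4,1/2)$. The shares $(1,0)$ cover the first outcome, and the shares $(0,1)$ cover the other two. So charge Ann $1$ for the first outcome, charge Bob $1$ for each of the others, and set the remaining prices to zero. With incomes of $1/2$, a coin flip between the first two outcomes is an equilibrium, and its payoffs are $(3/4,1/2)$.

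To pass from an equilibrium back to a simplex, we need each consumer's utilities to lie below a strictly increasing affine function of her prices. We write this function down explicitly and verify it with a lottery over two outcomes.

### 1.1 Related Literature

The theorem is due to Gul and Pesendorfer (2020), henceforth GP. To obtain a simplex from an equilibrium, they apply linear programming duality and complementary slackness to each consumer's problem. The budget multiplier may vanish, so their Lemma A2 distinguishes three cases, and consumers with unspent income require a further case. To obtain an equilibrium from a simplex, they first treat simplices based at the origin. They then translate utilities and transfer the equilibrium back with their Lemma A3. The proof below needs neither lemma and none of these case distinctions.

Several of our ingredients come from GP. Inequality (2) below is their dual constraint. They use barycentric coordinates as prices when the simplex is based at the origin. They also raise some of a satiated consumer's prices until her budget binds, and the last case of their Lemma A2 takes an extremum over cheap outcomes. Our contribution is to price the points that *dominate* the outcomes, which handles all simplices at once, and to combine a uniform price increase with one formula that handles all consumers at once. The check of that formula is the familiar argument for a supporting line to a convex polygon.

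The journal version, Gul and Pesendorfer (2025), allows unequal incomes and identifies equilibrium payoffs with a weighted Nash bargaining set. We therefore allow unequal incomes too, and claim no novelty for that extension. We have seen only the abstract of the journal version. Our definitions and our comparison of proofs thus rest on the 2020 paper, which contains the only earlier proof we have been able to examine.

Markets for lotteries with fiat money, and the requirement that consumers buy a cheapest optimal lottery, go back to Hylland and Zeckhauser (1979). Vazirani and Yannakakis (2020) use the same dual constraint to sort optimal bundles in those markets into four types. Fain, Goel and Munagala (2016) show that maximizing the Nash product yields a Lindahl equilibrium when utilities for public goods are concave and homogeneous of degree one. Our proof relies on none of these results.

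## 2. Collective Choice Markets

There are $n$ agents and a finite set of outcomes $K=\{1,\dots,k\}$. Agent $i$ has a nonzero utility index $u_i=(u_i^1,\dots,u_i^k)\in\mathbb R^k_+$, and $u^j=(u_1^j,\dots,u_n^j)$ is the utility profile of outcome $j$. Let $Q$ be the set of probability distributions on $K$.

Agent $i$ has income $\omega_i>0$ and faces prices $p_i\in\mathbb R_+^k$. We choose the unit of money so that $\sum_i\omega_i=1$. A *plan* is a vector $r\in\mathbb R^k_+$ with $\sum_jr^j\le1$. Its remaining probability falls on the disagreement outcome $0$, which has utility $u_i^0=0$ and price $p_i^0=0$.

A plan is *optimal* for $i$ if it maximizes $u_i\cdot r$ among plans with $p_i\cdot r\le\omega_i$. It is a *minimal-cost solution* if it is optimal and no optimal plan costs less. (The inequality in GP's first definition of this term is printed in reverse. We follow the meaning in their Section 5 and their proofs.)

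**Definition:** *Prices $p=(p_1,\dots,p_n)$ and a lottery $q\in Q$ form a Lindahl equilibrium if $q$ is a minimal-cost solution for every agent and maximizes the firm's revenue $\sum_ip_i\cdot q$ over $Q$.*

Let $L_\omega(u)$ be the set of payoff vectors $(u_1\cdot q,\dots,u_n\cdot q)$ of Lindahl equilibria. GP give each agent one unit of money. Dividing all incomes and prices by $n$ shows that their set $L(u)$ is $L_\omega(u)$ with $\omega_i=1/n$.

## 3. The Equitable Solution

Vector inequalities are coordinatewise, and $a\otimes s=(a_1s_1,\dots,a_ns_n)$. A *bargaining problem* is a full dimensional polytope $B\subset\mathbb R^n$ that has a least element $d(B)$ and contains every $y$ lying between $d(B)$ and a point of $B$. The problem $A$ *dominates* $B$, written $A\ge B$, if every point of $B$ is weakly below some point of $A$ and every point of $A$ is weakly above some point of $B$. The second requirement just says that $d(A)\ge d(B)$.

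Let $\Delta=\{s\in\mathbb R^n_+\mid\sum_is_i\le1\}$. A *simplex* is a set $d+a\otimes\Delta$ with $d\in\mathbb R^n$ and $a\in\mathbb R^n_{++}$. Its *fair outcome* for the weights $\omega$ is $d+a\otimes\omega$.

**Definition:** *The equitable solution $E_\omega(B)$ is the set of $x\in B$ that are the fair outcome of some simplex $A\ge B$.*

For $\omega_i=1/n$, this is GP's solution $E(B)$. The bargaining problem associated with $u$ is the convex comprehensive hull of the origin and the profiles $u^j$. Since utilities are nonnegative, it equals
$$B_u=\Big\{y\in\mathbb R^n_+\ \Big|\ y\le\sum_jq^ju^j\text{ for some }q\in Q\Big\}.$$

The following lemma writes the definition of $E_\omega(B_u)$ in coordinates. All proofs are in the appendix.

**Lemma 1:** *A vector $x\in B_u$ belongs to $E_\omega(B_u)$ if and only if there are $d\in\mathbb R^n_+$, $a\in\mathbb R^n_{++}$ and $p_1,\dots,p_n\in\mathbb R^k_+$ such that, for all $i$ and all $j\in K$,*
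$$x_i=d_i+a_i\omega_i,\tag{1}$$
$$u_i^j\le d_i+a_ip_i^j,\tag{2}$$
$$p_1^j+\dots+p_n^j\le1.\tag{3}$$

## 4. Equitable Outcomes and Lindahl Equilibria

**Theorem 1:** *$L_\omega(u)=E_\omega(B_u)$ for all $u$ and $\omega$. In particular, $L(u)=E(B_u)$ for all $u$.*

To see why equitable outcomes are equilibrium payoffs, read $p$ in Lemma 1 as prices. By (1) and (2), agent $i$ must spend at least $\omega_i$ to reach utility $x_i$. By (3), the firm cannot collect more than total income. Hence a lottery that delivers $x$ exhausts every budget and maximizes revenue.

For the converse, add each agent's unspent income to all of her prices on $K$. This yields (3). It also ensures that every outcome priced below $\omega_i$ gives her less than $x_i$. Now plot her outcomes, including $0$, with price on the horizontal axis and utility on the vertical axis. Draw the flattest line that joins $(\omega_i,x_i)$ to an outcome on its left. No outcome lies above this line, since otherwise a mixture of two outcomes would be affordable and better than $x_i$. The line's intercept is $d_i$ and its slope is $a_i$.

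Finiteness of $K$ ensures that a flattest line exists, and the theorem fails without it. Let the outcomes be $t\in[0,1]$, and give two agents equal incomes and utilities $1-t^2$ and $1+t$. At prices $(1-t)/2$ and $(1+t)/2$, the outcome $t=0$ is an equilibrium. It is the first agent's unique favorite, the second agent's utility is always twice her spending, and revenue is constant. But a dominating simplex with fair outcome $(1,1)$ would require $-t^2/a_1+t/a_2\le0$ for all $t$, which is false for small $t>0$.

Theorem 1 can also be stated in terms of Nash bargaining. Let $\eta_\omega(A)$ be the maximizer of $\sum_i\omega_i\log(y_i-d_i(A))$ over $y\in A$.

**Corollary 1:** *$x\in L_\omega(u)$ if and only if $x\in B_u$ and $x=\eta_\omega(A)$ for some bargaining problem $A\ge B_u$.*

With equal weights, this is the combination of GP's Theorem 2 and Lemma 3. The passage from $A$ to a simplex is the tangent argument of Nash (1950).

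## 5. Conclusion

Lindahl equilibrium and the equitable solution impose the same conditions, (1)–(3). In the market, these say that a line through each agent's income and payoff bounds her utilities, and that no outcome raises more than total income. In the bargaining problem, they say that a simplex with the given fair outcome dominates every feasible profile. The only step that requires a construction is finding the line, and a minimum over the cheap outcomes provides it.

## 6. Appendix

### 6.1 Proofs of Lemma 1 and Theorem 1

**Proof of Lemma 1:** Let $A=d+a\otimes\Delta$. Condition (1) says that $x$ is the fair outcome of $A$, and $d\ge0$ says that $d(A)\ge d(B_u)$. Since $A$ is convex, every point of $B_u$ is weakly below a point of $A$ if and only if every $u^j$ is. This means that for each $j$ there is $p^j=(p_1^j,\dots,p_n^j)\in\Delta$ with $u^j\le d+a\otimes p^j$. That is $p\ge0$ together with (2) and (3). ∎

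**Proof of Theorem 1:** First, let $x\in E_\omega(B_u)$. Take $d,a,p$ as in Lemma 1, and $q\in Q$ with $u_i\cdot q\ge x_i$ for all $i$. For any plan $r$, multiply (2) by $r^j$ and sum over $j$. Using $d_i\ge0$ and (1), we obtain
$$u_i\cdot r-x_i\le a_i\,(p_i\cdot r-\omega_i).\tag{4}$$
Setting $r=q$ gives $p_i\cdot q\ge\omega_i$ for all $i$. By (3), no lottery earns more than $1=\sum_i\omega_i$. Hence $p_i\cdot q=\omega_i$ for all $i$, and $q$ maximizes revenue. By (4), no affordable plan gives $i$ more than $x_i$, and every plan that gives her $x_i$ costs at least $\omega_i$. So $u_i\cdot q=x_i$ and $q$ is a minimal-cost solution for every $i$. Thus $x\in L_\omega(u)$.

Next, let $(\hat p,q)$ be a Lindahl equilibrium with payoff vector $x$, so that $x\in B_u$. For $j\in K$, set
$$p_i^j=\hat p_i^j+(\omega_i-\hat p_i\cdot q).$$
Then $p\ge\hat p\ge0$. Revenue maximization gives $\sum_i\hat p_i^j\le\sum_i\hat p_i\cdot q$, which is (3).

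Fix $i$, and call $j\in K\cup\{0\}$ *cheap* if $p_i^j<\omega_i$. Every cheap $j$ has $u_i^j<x_i$. For $j=0$, this holds because $i$ can afford a small probability of an outcome she values. For $j\in K$, it holds because $\hat p_i^j<\hat p_i\cdot q$ and $q$ is a minimal-cost solution. Define
$$a_i=\min_{j\text{ cheap}}\ \frac{x_i-u_i^j}{\omega_i-p_i^j}>0,\qquad d_i=x_i-a_i\omega_i,$$
and let $h$ attain the minimum. Then (1) holds, and (2) holds for every cheap $j$, with equality for $h$. For the cheap outcome $0$, inequality (2) reads $d_i\ge0$.

Suppose (2) fails for some $l\in K$. Then $p_i^l\ge\omega_i>p_i^h$, so $tp_i^l+(1-t)p_i^h=\omega_i$ for some $t\in(0,1]$. The plan that yields $l$ with probability $t$ and $h$ otherwise is affordable at $\hat p_i\le p_i$. Its utility is
$$tu_i^l+(1-t)u_i^h>d_i+a_i\omega_i=x_i,$$
which contradicts the optimality of $q$. Hence (1)–(3) hold, and $x\in E_\omega(B_u)$ by Lemma 1. ∎

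### 6.2 Proof of Corollary 1

The function $\sum_i\omega_i\log s_i$ is maximized over $\Delta$ at $s=\omega$. So the fair outcome of a simplex $A$ is $\eta_\omega(A)$, and Theorem 1 gives the "only if" part.

Conversely, let $x=\eta_\omega(A)\in B_u$ with $A\ge B_u$. Put $d=d(A)$ and $a_i=(x_i-d_i)/\omega_i$, which is positive because $A$ is full dimensional. The first order condition at $x$ is $\sum_i(y_i-x_i)/a_i\le0$ for all $y\in A$, that is, $\sum_i(y_i-d_i)/a_i\le1$. Hence $A\subset d+a\otimes\Delta$. This simplex has the same least element as $A$, so it dominates $B_u$. Its fair outcome is $x$, and Theorem 1 gives $x\in L_\omega(u)$. ∎
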